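\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Geodesics of Prescribed Height]{The Dimension of Bounded Geodesics of Prescribed Height via Translates of a Thin Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weil proved that in a cusped hyperbolic $(n+1)$-manifold of finite volume, the geodesic rays whose first excursion has a prescribed height and whose later excursions have height at most $s_0$ form a set of Hausdorff-dimension at least $n-1-k_0/s_0$.
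We give a short proof: in a chart, this set meets every small translate of one fixed Cantor set with two digits, and a comparison of volumes then bounds its dimension.
The constants obtained depend neither on the manifold nor on $n$.
We also apply the method when the obstacle is a point or a closed geodesic.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Outline}
Let $M$ be a complete hyperbolic manifold of finite volume and of dimension $n+1\geq 3$.
Given an obstacle in $M$, such as a cusp, one may ask for geodesic rays which approach it once by an exactly prescribed amount and otherwise keep away from it.
The question goes back to Hall's theorem \cite{Hall} that the Lagrange spectrum contains a half-line.
Such geodesics were constructed by Schmidt and Sheingorn \cite{SS} on surfaces, and by Parkkonen and Paulin \cite{PPPrescribing} in higher dimensions.
Weil \cite{Weil} then bounded their Hausdorff-dimension from below.

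The proof in \cite{Weil} places a measure on the sphere of rays with the prescribed first approach, verifies a power law and a decay condition for it, and invokes the axiomatic theory of \cite{WeilJarnik}.
The most direct known way to bounds of this kind is to build a large Cantor set inside the set in question: one subdivides, counts the surviving pieces, and applies the mass distribution principle; see \cite{KTV}, \cite[Section 7]{BRV} and \cite{BFS}.

Our argument needs no subdivision, no count of survivors and no measure on the set.
It rests on two observations.
\begin{itemize}
\item[1.] Of two points at distance $r$, at least one is at distance $\geq r/2$ from a given $2r$-separated set.
So any starting point can be steered away from all obstacles by deciding, for $k=1,2,\dots$, whether or not to take one step of length $\lambda^k$ in a fixed direction.
\item[2.] The total displacement always lies in the same Cantor set, which has dimension $\log 2/\log(1/\lambda)$.
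Since every starting point works, the set of end points has at most this codimension.
\end{itemize}
The results are stated in Section \ref{Results} and proved in Section \ref{Proofs}.
Sections \ref{Background}--\ref{ProofHeight} contain the whole proof of the main result, Theorem \ref{ThmHeight}.
The last two subsections serve only the other two obstacles.

\subsection{Bounded geodesic rays in hyperbolic manifolds}
\label{Results}
We write $\gamma_v$ for the geodesic ray with initial unit vector $v$, and $\dim$ for the Hausdorff-dimension.

\subsubsection{Avoiding a cusp}
Let $e$ be a cusp of $M$ and $\beta_e$ a Busemann function of $e$.
We normalize it so that the closure of $H_0\equiv\{\beta_e>0\}$ lifts to a family of pairwise disjoint horoballs.
Let $SH_0^+$ be the $n$-manifold of outward unit normal vectors of $\partial H_0$.
A vector $v\in SH_0^+$ is \emph{bounded} if
\[
\cH(v)\equiv\sup_{t\geq0}\beta_e(\gamma_v(t))<\infty .
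\]
Denote by $h_1(v),h_2(v),\dots$ the values of $\beta_e\circ\gamma_v$ at its successive local maxima in $(0,\infty)$, of which there may be only finitely many, and put
\[
S(c_0,s_0)\equiv\{v\in SH_0^+\text{ bounded}: h_1(v)=c_0,\ h_i(v)\leq s_0\text{ for all }i\geq2\}.
\]
The following is Theorem 1.1 of \cite{Weil}, with the unspecified constants there replaced by $t_0=4$ and $k_0=2$.

\begin{theorem}
\label{ThmHeight}
Let $n\geq2$. For all $c_0\geq0$ and $s_0\geq4$,
\[
\dim S(c_0,s_0)\ \geq\ (n-1)-\frac{\log 2}{s_0-\log 6}\ \geq\ (n-1)-\frac{2}{s_0}.
\]
\end{theorem}

Let $\cS_\cH$ be the \emph{height spectrum}, that is, the set of finite values of $\cH$, and let $\mathfrak{D}^0_\cH(t)\equiv\dim\{v:\cH(v)=t\}$.
The vectors which we construct for $c_0=s_0=t$ satisfy $\cH(v)=t$, so we obtain a Hall ray.

\begin{corollary}
We have $[4,\infty)\subset\cS_\cH$, and $\mathfrak{D}^0_\cH(t)\geq(n-1)-2/t$ for $t\geq4$.
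\end{corollary}

\subsubsection{Avoiding a point}
Let $o$ and $x_0$ be points of $M$, let $SM_o$ be the unit tangent sphere at $o$, and let $t_0\geq0$.
For $v\in SM_o$, denote by $d_1(v),d_2(v),\dots$ the values of $t\mapsto d(\gamma_v(t),x_0)$ at its successive local minima in $[t_0,\infty)$.
Our second result is Theorem 1.5 of \cite{Weil}.

\begin{theorem}
\label{ThmPoint}
Let $n\geq2$. There are constants $t_0,d_0,k_1\geq0$ such that, whenever $c_0\geq d_0$ and $s_0\geq2c_0+k_1$,
\[
\dim\{v\in SM_o: d_1(v)=e^{-c_0},\ d_i(v)\geq e^{-s_0}\text{ for all }i\geq2\}\ \geq\ (n-1)-\frac{3}{s_0}.
\]
\end{theorem}

\subsubsection{Avoiding a closed geodesic}
Let $\alpha_0$ be a closed geodesic, let $\e_0>0$, and let $o$ lie outside the closed neighborhood $\cN_{\e_0}(\alpha_0)$.
Fix a lift of $o$ to $\HH^{n+1}$.
For a lift $C$ of $\alpha_0$ and $v\in SM_o$, let $\ell_C(v)$ be the length of time that the lifted ray $\gamma_v$ spends in $\cN_{\e_0}(C)$.

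\begin{theorem}
\label{ThmLength}
Let $n\geq2$ and let $C_0$ be a lift of $\alpha_0$. There is a constant $t_0$ such that for all $c_0,s_0\geq t_0$,
\[
\dim\{v\in SM_o:\ell_{C_0}(v)=c_0,\ \ell_C(v)\leq s_0\text{ for all }C\neq C_0\}\ \geq\ (n-1)-\frac{2}{s_0}.
\]
\end{theorem}

\begin{remark}
This is the statement about lifts from which Theorem 1.8 of \cite{Weil} is deduced there; compare \cite[Lemma 2.4]{Weil}.
That theorem is phrased in $M$ and also lists the prescribed penetration as the first one in time.
For this obstacle we make no claim about the order of the penetrations.
\end{remark}

\subsection{Some discussion}
Several ingredients of the proof are known.
\begin{itemize}
\item[1.] The restriction to the sphere of rays with a given first approach is taken from \cite{Weil}.
\item[2.] Sorting the obstacles by size and evading one at each scale is Schmidt's strategy \cite{Schmidt}.
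For horoballs see \cite{PPUnclouding, McMullen}.
Broderick, Fishman and Simmons \cite{BFS} play such a strategy along the ternary Cantor set to find a point of it with small partial quotients.
This is the closest relative of Proposition \ref{Steering}.
For the general principle that winning sets meet regular fractals, see \cite{BHNS}.
\item[3.] Lemma \ref{Covering} is a special case of the classical inequality $\dim(A\times K)\leq\dim A+\overline{\dim}_B K$; see \cite[Chapter 7]{Falconer}.
We include the few lines that prove it.
\end{itemize}
What we add is to run the evasion along all translates of a single Cantor set, so that the dimension bound follows from an existence statement.
We have not found this argument in the literature.
It gives the error term $k_0/s_0$ of Weil's theorem.
It does not give the exponentially small error which is mentioned for $n=2$ in a remark of \cite{Weil}.

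\section{Proofs}
\label{Proofs}

\subsection{Some background in hyperbolic geometry}
\label{Background}
The standard facts used below can be found in \cite{BGS, Ratcliffe}.
Write $M=\HH^{n+1}/\Gamma$ with $\HH^{n+1}=\{(x,y):x\in\R^n,\ y>0\}$, in such a way that one of the horoballs over $H_0$ is $\{y\geq1\}$.
Its stabilizer acts cocompactly on $\R^n$ by Euclidean isometries.
The vertical ray $t\mapsto(x,e^{-t})$ projects to $\gamma_{v_x}$ for a vector $v_x\in SH_0^+$, and $x\mapsto v_x$ is a local isometry.

The other horoballs are Euclidean balls of radii $r_p<1/2$, tangent to $\R^n$ at the points $p$ of a nonempty set $P$.
They are disjoint, so $|p-q|^2\geq(r_p+r_q)^2-(r_p-r_q)^2=4r_pr_q$, and hence
\begin{equation}
\label{Separation}
|p-q|\geq2\min\{r_p,r_q\}\qquad\text{for }p\neq q.
\end{equation}
By \eqref{Separation} and cocompactness, some $p_0\in P$ has the largest radius $r_0$.

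The function $\beta_e$ is the signed distance to $\partial H_0$.
Its lift is therefore the maximum of the Busemann functions of the horoballs,
\[
\beta_\infty(x,y)=\log y,\qquad\beta_p(x,y)=\log\frac{2r_p\,y}{|x-p|^2+y^2}\quad(p\in P),
\]
and locally only finitely many of them matter.
Along a vertical line with $x\neq p$, the function $\beta_p$ has exactly one local maximum.
It lies at $y=|x-p|$, is global, and has the value $\log(r_p/|x-p|)$.

\begin{lemma}
\label{Dictionary}
Let $c_0,s_0\geq0$ and $\rho\equiv e^{-c_0}r_0$. If
\begin{equation}
\label{Target}
|x-p_0|=\rho\qquad\text{and}\qquad|x-p|\geq e^{-s_0}r_p\ \text{ for all }p\neq p_0,
\end{equation}
then $v_x\in S(c_0,s_0)$ and $c_0\leq\cH(v_x)\leq\max\{c_0,s_0\}$.
\end{lemma}

\begin{proof}
Along the ray we have $\beta_\infty\leq0$, $\beta_{p_0}\leq c_0$ and $\beta_p\leq s_0$ for $p\neq p_0$.
This gives the upper bound for $\cH(v_x)$.
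A local maximum of $\beta_e$ is also a local maximum of any Busemann function which agrees with $\beta_e$ at that point.
So it lies at $y=|x-p|$ for some $p\in P$ and has the value $\log(r_p/y)$, which is at most $s_0$ unless $p=p_0$.

The point $(x,\rho)$ belongs to the horoball at $p_0$, so $\beta_e=\beta_{p_0}$ near it, and it is a local maximum of value $c_0$.
There is no earlier one, since for $y>\rho$ and every $p\in P$,
\[
\log\frac{r_p}{y}\leq\log\frac{r_0}{y}<\log\frac{2r_0\,y}{\rho^2+y^2}\leq\beta_e(x,y).\qedhere
\]
\end{proof}

\subsection{The abstract lower bound}
\label{Abstract}
Let $m\geq1$, let $B'\subset B\subset\R^m$ be the closed balls of radii $1/4$ and $1/2$ about $0$, and let $e_1\in\R^m$ be a unit vector.
For $0<\lambda<1/2$ put
\[
K_\lambda\equiv\Big\{\sum_{k\geq1}a_k\lambda^ke_1:\ a_k\in\{0,1\}\Big\},\qquad
\delta=\delta(\lambda)\equiv m-\frac{\log2}{\log(1/\lambda)}>0,
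\]
so that $2\lambda^m=\lambda^\delta$.

\begin{lemma}
\label{Covering}
If $A\subset\R^m$ meets $u+K_\lambda$ for every $u\in B'$, then $\dim A\geq\delta(\lambda)$.
\end{lemma}

\begin{proof}
Cover $A$ by countably many balls $U_i$ of radii $0<\varrho_i\leq1$, and choose integers $k_i\geq0$ with $\lambda^{k_i+1}<\varrho_i\leq\lambda^{k_i}$.
Every point of $K_\lambda$ is within $\lambda^{k}$ of one of the $2^k$ partial sums with $k$ terms.
Hence the difference set $U_i-K_\lambda$ is covered by $2^{k_i}$ balls of radius $2\lambda^{k_i}$.
By hypothesis these difference sets cover $B'$.
Comparing volumes,
\begin{equation}
\label{Volumes}
4^{-m}\leq\sum_i2^{k_i}(2\lambda^{k_i})^m=2^m\sum_i\lambda^{\delta k_i}\leq2^m\lambda^{-\delta}\sum_i\varrho_i^{\delta}.
\end{equation}
So $A$ has positive $\delta$-dimensional Hausdorff measure.
\end{proof}

For $L\geq1$, call a map $f$ from $B$ to a Euclidean space an \emph{$L$-chart} if
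\[
|u-u'|\leq|f(u)-f(u')|\leq L|u-u'|\qquad\text{for all }u,u'\in B.
\]
Such a map preserves Hausdorff-dimension.
For instance, $u\mapsto(u,\sqrt{1-|u|^2})$ is a $2$-chart with values in the unit $m$-sphere.

\begin{proposition}
\label{Steering}
Let $f$ be an $L$-chart and $0<\lambda\leq1/(4L+1)$.
Let $P$ be a set of points in the target of $f$, with sizes $0<r_p\leq1$ satisfying \eqref{Separation}. Then
\[
A\equiv\Big\{u\in B:\ |f(u)-p|\geq\frac{\lambda\,r_p}{2L+2}\ \text{ for all }p\in P\Big\}
\]
meets $u_0+K_\lambda$ for every $u_0\in B'$. In particular, $\dim A\geq\delta(\lambda)$.
\end{proposition}

\begin{proof}
The bound on $\lambda$ gives $\sum_{j>k}\lambda^j\leq\lambda^k/(4L)$ for all $k\geq0$, so all the points below lie in $B$.
By \eqref{Separation}, distinct points of
\[
P_k\equiv\{p\in P:\ 2r_p\geq(L+1)\lambda^k\}
\]
are at least $(L+1)\lambda^k$ apart.

Given $u_{k-1}$, let $u_k$ be one of the two points $u_{k-1}$ and $u_{k-1}+\lambda^ke_1$, chosen so that
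\[
\dist(f(u_k),P_k)\geq\lambda^k/2.
\]
This is possible.
Otherwise the two images would be at distance less than $\lambda^k/2$ from points $p$ and $q$ of $P_k$, respectively.
As the distance between the images lies in $[\lambda^k,L\lambda^k]$, we would get $0<|p-q|<(L+1)\lambda^k$.

The limit $u$ of the $u_k$ lies in $u_0+K_\lambda$, and $|f(u)-f(u_k)|\leq\lambda^k/4$.
Hence $\dist(f(u),P_k)\geq\lambda^k/4$ for all $k\geq1$.
Given $p\in P$, take the least $k\geq1$ with $p\in P_k$.
Then $2r_p\leq(L+1)\lambda^{k-1}$, by minimality if $k>1$ and by $r_p\leq1$ if $k=1$.
So $|f(u)-p|\geq\lambda^k/4\geq\lambda r_p/(2L+2)$, which means that $u\in A$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmHeight} (Avoiding a cusp)}
\label{ProofHeight}
By Lemma \ref{Dictionary} it suffices to bound the dimension of the set of $x$ satisfying \eqref{Target}.
Conditions \eqref{Separation} and \eqref{Target} are invariant under rescaling all lengths, so we may take $p_0=0$ and $\rho=1$.
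Then $x$ ranges over the unit sphere of $\R^n$.

The points $p\neq p_0$ with $r_p>1$ impose no condition.
Indeed, since $r_0$ is the largest radius, \eqref{Separation} gives
\[
|x-p|\geq|p-p_0|-1\geq2r_p-1\geq r_p .
\]
To the remaining points $p\neq p_0$ we apply Proposition \ref{Steering}, with $m=n-1$, a $2$-chart $f$ of the sphere, and $\lambda=6e^{-s_0}$.
Here $\lambda\leq1/9$ because $e^4>54$.
Every $x\in f(A)$ satisfies \eqref{Target}, and therefore
\[
\dim S(c_0,s_0)\geq\dim A\geq(n-1)-\frac{\log2}{s_0-\log6}.
\]
Finally, $s_0-\log6\geq s_0/2$ for $s_0\geq4$, which gives the second inequality. \qed

\subsection{Proof of Theorem \ref{ThmPoint} (Avoiding a point)}
From now on we work in $\HH^{n+1}$ and identify $SM_o$ with the unit sphere $S^n\subset\R^{n+1}$.
The law of cosines gives
\begin{equation}
\label{Cosines}
\sinh\big(\tfrac12d(\gamma_v(t),\gamma_p(t))\big)=\tfrac12|v-p|\sinh t .
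\end{equation}
If $\gamma_v$ passes within distance $R$ of $\gamma_p(T)$, then $d(\gamma_v(T),\gamma_p(T))\leq2R$.
For $T\geq1$ it follows that
\begin{equation}
\label{Shadow}
|v-p|\leq6e^{-T}\sinh R .
\end{equation}

Several lifts of $x_0$ may line up as seen from $o$, so \eqref{Separation} can fail.
We compensate by allowing more digits.

\begin{lemma}
\label{Digits}
Let $f$ be an $L$-chart, $N\in\N$ and $0<\lambda\leq1/(8LN)$.
Let $P_1,P_2,\dots$ be sets such that every closed ball of radius $2LN\lambda^k$ contains at most $N$ points of $P_k$.
Then
\[
A\equiv\{u\in B:\dist(f(u),P_k)\geq\lambda^k/4\text{ for all }k\geq1\}
\]
has dimension at least $\delta(\lambda)$.
\end{lemma}

\begin{proof}
Start at $u_0\in B'$ and put $u_k=u_{k-1}+a_k\lambda^ke_1$ with $a_k\in\{0,\dots,2N-1\}$.
The steps after the $k$-th add up to at most $\lambda^k/(4L)$.
Call $a_k$ good if $\dist(f(u_k),P_k)\geq\lambda^k/2$.
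A point of $P_k$ spoils at most one digit, and only if it is within $2LN\lambda^k$ of $f(u_{k-1})$.
So at least $N$ digits are good, and we choose one of them uniformly at random.
The limit $u$ then lies in $A$, and any given word $a_1\dots a_k$ occurs with probability at most $N^{-k}$.

Take a cover $(U_i)$ of $A$ and integers $k_i$ as in the proof of Lemma \ref{Covering}.
For a word $\omega$ of length $k_i$, let $U_{i,\omega}$ be the ball of radius $2\lambda^{k_i}$ about the center of $U_i$ minus the partial sum given by $\omega$.
If $u\in U_i$ and its digits begin with $\omega$, then $u_0\in U_{i,\omega}$.
Since $u$ lies in some $U_i$,
\[
1\leq\sum_iN^{-k_i}\sum_\omega\mathbf{1}_{U_{i,\omega}}(u_0)\qquad\text{for all }u_0\in B'.
\]
There are $(2N)^{k_i}$ words of length $k_i$, so integrating over $B'$ gives \eqref{Volumes} again.
\end{proof}

The lifts of $x_0$ are $4\tau$-separated for some $0<\tau\leq1$.
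Write each lift as $z=\gamma_{p_z}(t_z)$.
Fix a lift $z_0$ with $D\equiv t_{z_0}\geq3$, and set $t_0\equiv D-\tau$ and $d_0\equiv\log(4/\tau)$.
Let $c_0\geq d_0$ and $s_0\geq2c_0+k_1$, where $k_1$ is so large that the estimates below which require $s_0$ to be large all hold.

By the sine rule, the vectors $v$ with $d(z_0,\gamma_v)=e^{-c_0}$ form a round $(n-1)$-sphere $X\subset S^n$ of radius
\[
\rho=\frac{\sinh(e^{-c_0})}{\sinh D}\geq e^{-c_0-D}.
\]
For $v\in X$, the ray is closest to $z_0$ at a time $t_*$ with $|t_*-D|\leq\tau/4$.
During $[t_0,t_*]$ it approaches $z_0$ and is within $3\tau/2$ of it, so $z_0$ is the unique nearest lift.
Hence $d_1(v)=e^{-c_0}$.
Lifts with $t_z<1$ are at distance more than $1$ from $\gamma_v([t_0,\infty))$.
By \eqref{Shadow}, it therefore remains to arrange that
\begin{equation}
\label{TargetPoint}
|v-p_z|\geq8e^{-s_0-t_z}\qquad\text{whenever }t_z\geq1 .
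\end{equation}

Let $f$ be a $2$-chart of the unit sphere $X/\rho$.
Put $\lambda\equiv e^{-s_0/4}$, $N\equiv\lfloor1/(16\lambda)\rfloor$, and
\[
P_k\equiv\{p_z/\rho:\ t_z\geq1,\ \ \lambda^{k+1}<32e^{-s_0-t_z}/\rho\leq\lambda^k\}.
\]
Since $32e^{-s_0}/\rho\leq32e^{D-s_0/2}\leq\lambda$, every lift with $t_z\geq1$ contributes to some $P_k$ with $k\geq1$.

Suppose that $z$ and $z'$ contribute points of $P_k$ lying in a common ball of radius $4N\lambda^k$. Then
\[
|p_z-p_{z'}|\leq8N\lambda^k\rho\leq16\lambda^{-2}e^{-s_0-t_z}\leq e^{-t_z},
\]
so $z$ is within distance $1$ of $\gamma_{p_{z'}}(t_z)$ by \eqref{Cosines}.
The times $t_z$ belonging to $P_k$ lie in an interval of length $s_0/4$.
Thus, for fixed $z'$, all such $z$ lie in the $1$-neighborhood of a geodesic segment of length $s_0/4$.
As they are $4\tau$-separated, there are $O(s_0)$ of them, which is at most $N$.

So Lemma \ref{Digits} applies with $m=n-1$.
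Every $v\in\rho f(A)$ satisfies \eqref{TargetPoint}, and $\dim A\geq(n-1)-(4\log2)/s_0\geq(n-1)-3/s_0$. \qed

\subsection{Proof of Theorem \ref{ThmLength} (Avoiding a closed geodesic)}
We use the hyperboloid model, in which $\gamma_v(t)=(\cosh t)\,o+(\sinh t)\,v$.
For a lift $C$ put $D_C\equiv d(o,C)$.
Let $\Pi$ be the Lorentz-orthogonal projection onto the complement of the plane spanned by $C$; this complement is a Euclidean $n$-space.
With $w\equiv\Pi o$ and $\xi\equiv\frac12\Pi(o+v)$ we have
\begin{equation}
\label{Tube}
\sinh d(\gamma_v(t),C)=|\Pi\gamma_v(t)|=|e^t\xi+e^{-t}(w-\xi)| .
\end{equation}
We regard the endpoints of $C$ as directions in $S^n$. They are the vectors $v$ with $\xi=0$.
All constants below are independent of $c_0$ and $s_0$, and $t_0$ is taken sufficiently large.

\smallskip
\emph{Separation of endpoints.}
There is $0<\eta<1$ such that no geodesic segment of length $1$ lies in the $2\eta$-neighborhoods of two distinct lifts.
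Otherwise we could move such segments into a compact set by elements of $\Gamma$ and pass to a limit; as the lifts are locally finite, two distinct lifts would share a segment.

Let $p$ and $q$ be endpoints of lifts $C\neq C'$, and put $T\equiv\max\{D_C,D_{C'}\}+\log(1/\eta)$.
By \eqref{Tube}, for $t\geq T$ the points $\gamma_p(t)$ and $\gamma_q(t)$ are within $\eta$ of $C$ and $C'$, respectively.
So they are more than $\eta$ apart for some $t\in[T,T+1]$, and \eqref{Cosines} gives $|p-q|\geq\eta e^{-T-1}$.
The two endpoints of a single lift $C$ are at distance $2/\cosh D_C$.
Hence the set $P$ of all endpoints satisfies \eqref{Separation} with the sizes $r_p\equiv\eta^2e^{-D_C}/6$, where $C$ is the lift ending at $p$.

\smallskip
\emph{Long penetrations.}
If $\ell_C(v)>s_0$, then $\gamma_v(t)\in\cN_{\e_0}(C)$ for some $t\geq D_C-\e_0+s_0$.
Since triangles are $1$-thin, $\gamma_v(t)$ is within $\e_0+1$ of a point $\gamma_p(T)$, where $p$ is an endpoint of $C$ and $T\geq D_C+s_0-2\e_0-1$.
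By \eqref{Shadow} there is a constant $b$ such that
\begin{equation}
\label{Long}
\ell_C(v)>s_0\quad\Longrightarrow\quad|v-p|<b\,e^{-s_0}r_p\ \text{ for an endpoint $p$ of }C.
\end{equation}

\emph{A chart of the level set.}
Now take $C=C_0$ in \eqref{Tube}, and let $p_0$ be an endpoint of $C_0$.
The kernel of $\Pi$ contains no nonzero vector orthogonal to both $o$ and $p_0$.
So $v\mapsto\xi$ is a diffeomorphism from a neighborhood of $p_0$ onto a neighborhood of $0$.
For small $\xi\neq0$, the square of \eqref{Tube} equals
\[
2|\xi||w-\xi|\cosh(2t-2t_*)+2\langle\xi,w-\xi\rangle,\qquad\text{where }e^{2t_*}=|w-\xi|/|\xi|>1 .
\]
Since $o\notin\cN_{\e_0}(C_0)$, the whole penetration takes place at positive times.
Writing $\rho\equiv1/\cosh c_0$ and $\xi=\rho\zeta$, the condition $\ell_{C_0}(v)=c_0$ becomes
\[
|\zeta||w-\rho\zeta|+\rho\langle\zeta,w-\rho\zeta\rangle=\tfrac12\sinh^2\e_0 .
\]
For $\rho=0$ this defines a sphere in $\zeta$, on which the gradient of the left side does not vanish.
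By the implicit function theorem, for all small $\rho$ the solution set contains the graph of a function on a fixed $(n-1)$-ball, with uniform bounds on the function and its gradient.
Carrying this graph back to $S^n$, we obtain a constant $L$ and, for each large $c_0$, a number $\sigma>0$ proportional to $\rho$ and an $L$-chart $f$ with $m=n-1$ such that
\[
\ell_{C_0}(v)=c_0\quad\text{and}\quad|v-p_0|\leq L\sigma\qquad\text{for all }v\in\sigma f(B).
\]

\emph{Conclusion.}
Put $\theta\equiv e^{-D_{C_0}}$ and $\lambda\equiv bL(2L+2)e^{-s_0}/\theta$.
Apply Proposition \ref{Steering} to the points $p/\sigma$ with the sizes $\min\{r_p/\sigma,1\}$.
For $v\in\sigma f(A)$ and $p\neq p_0$ it gives
\[
|v-p|\geq\frac{\lambda\min\{r_p,\sigma\}}{2L+2}.
\]
If $\theta r_p<L\sigma$, then $\min\{r_p,\sigma\}\geq\theta r_p/L$, so $|v-p|\geq be^{-s_0}r_p$.
If $\theta r_p\geq L\sigma$, we use $r_{p_0}\geq\theta r_p$ and \eqref{Separation} instead, and get
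\[
|v-p|\geq2\theta r_p-L\sigma\geq\theta r_p\geq be^{-s_0}r_p .
\]
By \eqref{Long}, $\ell_C(v)\leq s_0$ for all $C\neq C_0$.
Since $\log(1/\lambda)\geq s_0/2$ for large $s_0$, we have $\dim A\geq(n-1)-2/s_0$. \qed

\end{document}
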